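# Number of Loop-Exchange Lines in Period-Doubled and Chaotic Media with Spiral Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loop exchanges that a spiral wave forces on the local orbits of a period-doubled medium are counted. For orbits of the usual period-doubling cascade, a one-armed spiral in a period-$2^n$ medium carries at least $\lfloor 2^{n+1}/3\rfloor$ exchange lines from its core to the boundary, rather than the $n$ inferred earlier from low periods. The bound is proved under either of two hypotheses and is sharp. For other topological charges, and for banded chaos, the count is given by the autocorrelation of the Thue–Morse sequence. For every $n$, a cubic reaction-diffusion system is proved to have a stable period-$2^n$ spiral, pinned to a hole, with exactly the minimal number of lines. No point of this medium has period-1 dynamics, so such points are not a topological necessity.

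## I. INTRODUCTION

The phase of oscillation changes by $2\pi$ along a circuit of the core of a one-armed spiral wave. When the local orbit has several loops, this is only a fraction of a full period. Goryachev and Kapral [1] found that a period-doubled medium resolves the mismatch along a curve $\Omega$, on which the loops trade places and the dynamics is effectively period-1. They gave a continuity argument for period 2 and extended it to period $2^n$ by hypothesis. From low periods they inferred that the required time shift is produced by $n$ exchanges, one at each level of the cascade.

Such synchronization defect lines have been seen in chemical experiments [2]. Goryachev, Chaté and Kapral [3–5] classified them by their phase jumps, gave a sum rule for the jumps, and studied their turbulence. The instability that creates them has been analysed through the spectrum of the period-1 spiral by Sandstede and Scheel [6] and by Dodson and Sandstede [7]. The sum rule fixes a net phase jump but not the number of exchanges. The spectral theory concerns the onset of the first doubling. To our knowledge, neither a sharp count for general $n$ nor an existence proof for stable period-$2^n$ spirals has been given.

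In this paper we supply both. Section II defines exchange lines for an arbitrary continuous medium. Section III describes the order of the loops in the cascade and shows that one exchange per level no longer suffices at period 8. Sharp lower bounds on the number of lines, for any topological charge and for both periodic and chaotic media, are proved in Sec. IV. Section V constructs stable solutions of a reaction-diffusion equation that attain the bound for a one-armed spiral. Section VI contains the conclusions, and the Appendix completes the existence and stability proofs.

## II. RETURN SEQUENCES AROUND A SPIRAL CORE

### A. Phase and returns

Remove a disk containing the core and call the remaining annulus $M=\{r_0\le r\le r_1\}$. In Secs. II–IV only the topology of $M$ matters. The concentration field $\mathbf c$ is continuous and may have any number of components.

We assume that $M$ carries a continuous phase $\phi$ which, at each point, increases strictly with time from $-\infty$ to $\infty$. Letting the polar angle $\theta$ range over the real line, we have

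$$\phi(r,\theta+2\pi,t)=\phi(r,\theta,t)+2\pi q, \tag{1}$$

where $q$ is the topological charge.

Choose any continuous real function of the concentrations. Let $\xi_\tau(r,\theta)$ be its value at the instant when $\phi=2\pi\tau$. For integer $\tau=j$ this is the sequence of returns to a Poincaré section. Equation (1) gives

$$\xi_\tau(r,\theta+2\pi)=\xi_{\tau-q}(r,\theta), \tag{2}$$

which is an exact form of the time-translation argument of Ref. [1].

Conversely, every continuous solution of (2) comes from a single-valued field. One takes $\phi=q\theta+t$ and $\mathbf c=(\cos\phi,\sin\phi,\xi_{\phi/2\pi})$.

### B. Bands and exchange lines

We call the medium period-$2^n$ if $\xi_{\tau+2^n}=\xi_\tau$. Fix a level $m$ with $1\le m\le n$ and put $L=2^{m-1}$. The loops whose indices agree modulo $2^m$ form a band. Bands $j$ and $j+L$ are *siblings*, since they separate at the $m$th doubling. The difference of their mean positions is

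$$D^{(m)}_\tau=2^{m-n}\sum_{l=0}^{2^{n-m+1}-1}(-1)^l\,\xi_{\tau+lL}. \tag{3}$$

This is a band-averaged version of the order parameters of Ref. [3]. It satisfies

$$D^{(m)}_{\tau+L}=-D^{(m)}_\tau,\qquad D^{(m)}_\tau(r,\theta+2\pi)=D^{(m)}_{\tau-q}(r,\theta). \tag{4}$$

An exchange of pair $j$ at level $m$ is a zero of $D^{(m)}_j$.

To record which pair is involved, consider triples $(r,\theta,j)$ with the identifications

$$(r,\theta,j+L)\sim(r,\theta,j),\qquad (r,\theta+2\pi,j)\sim(r,\theta,j-q).$$

They form an $L$-sheeted covering $M_m$ of $M$. It consists of $d=\gcd(q,L)$ annuli, each obtained by fixing $j$ and taking $\theta$ modulo $2\pi L/d$. By (4) the zero set of $D^{(m)}$ is well defined on $M_m$.

An *exchange line of level $m$* is a connected component of this zero set that reaches both $r=r_0$ and $r=r_1$. Different lines may lie close together in the medium, or even overlap, and so appear as a single $\Omega$ curve at low resolution.

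We shall use a standard separation property: *a closed subset $Z$ of an annulus that meets every closed curve going once around has a component joining the two boundary circles.* Indeed, if there is no such component, $Z$ splits into two disjoint compact sets, one missing the outer circle and one missing the inner circle [8]. Take a smooth function equal to 0 on the first set and the inner circle, and to 1 on the second set and the outer circle. A regular intermediate level set then contains a curve that goes once around and avoids $Z$.

## III. SYMBOLIC DESCRIPTION OF THE CASCADE

### A. Order of the loops

Define signs $e_m(j)$ by

$$e_0(j)=1,\qquad e_m(2j)=e_{m-1}(j),\qquad e_m(2j+1)=-e_{m-1}(j). \tag{5}$$

Thus $e_m$ repeats the first $2^m$ terms of the Thue–Morse sequence $+--+-++-\cdots$, and $e_m(j+L)=-e_m(j)$.

We say that a sequence $x_j$ is in *cascade order to depth $n$* if, for a suitable origin of the index,

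$$\operatorname{sign}(x_i-x_j)=e_m(i)\quad\text{whenever } i-j\equiv 2^{m-1}\!\!\pmod{2^m},\quad 1\le m\le n. \tag{6}$$

This is the known order of the period-$2^n$ orbits and the $2^n$-band chaotic orbits in the cascade of a one-humped map $g$ [9,10]. We recall the reason. Such a map interchanges an upper and a lower interval and is strictly decreasing on the upper one. Its second iterate on the upper interval has the same property, and so on $n$ times [9].

Place the even terms of the orbit in the upper interval. This gives (6) for $m=1$. The even terms form an orbit of $g^2$, so induction on $n$ gives (6) for even $i,j$. One more application of $g$ reverses their order, and by (5) this gives (6) for odd $i,j$.

For a period-$2^n$ sequence in cascade order, $D^{(m)}_j$ has the sign $e_m(j)$.

### B. Pairs reversed by a time shift

Number the loops by position. For periods 4 and 8, Eq. (6) gives the permutations

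$$\begin{pmatrix}1&2&3&4\\3&4&2&1\end{pmatrix},\qquad \begin{pmatrix}1&2&3&4&5&6&7&8\\5&6&8&7&4&3&2&1\end{pmatrix}.$$

The first is the pattern observed in Ref. [1]. It reverses one pair of sibling loops, $(3,4)$. The second reverses three: $(3,4)$, $(5,6)$ and $(7,8)$. The general formula of Ref. [1] rests on braids that gain a single sibling crossing at each doubling. From period 8 onward these are not the braids of the cascade.

In general, let $N_m(q)$ be the number of level-$m$ pairs reversed by a shift of $q$ loops:

$$N_m(q)=\#\{\,0\le j<L:\ e_m(j)\ne e_m(j+q)\,\}. \tag{7}$$

Any $L$ consecutive values of $j$ give the same number, and $N_m(-q)=N_m(q)$. Put $p_m=N_m/L$ and $p_0=0$. Separating even and odd $j$ in (5), we find

$$p_m(2q)=p_{m-1}(q),\qquad p_m(2q+1)=1-\tfrac12\left[p_{m-1}(q)+p_{m-1}(q+1)\right]. \tag{8}$$

In terms of $1-2p_m$, this is the finite form of Mahler's recursion for the Thue–Morse autocorrelation [11]. For a shift by one loop it reads $p_m(1)=1-\frac12p_{m-1}(1)$. Hence

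$$N_m(\pm1)=J_m\equiv\frac{2^m-(-1)^m}{3},\qquad \sum_{m=1}^nJ_m=\left\lfloor\frac{2^{n+1}}{3}\right\rfloor. \tag{9}$$

The first values are as follows.

| $m$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $N_m(1)$ | 1 | 1 | 3 | 5 | 11 |
| $N_m(2)$ | 0 | 2 | 2 | 6 | 10 |
| $N_m(3)$ | 1 | 1 | 1 | 3 | 5 |

The entries with $m\le2$ agree with the exchanges reported for the two kinds of defect line in period-4 media [1,3].

Since $p_m(1)\to2/3$, induction on $q$ in (8) shows that $p_m(q)$ has a limit in $[1/3,2/3]$ for every $q\neq0$. The number of reversed pairs therefore grows like $2^m$ for every nonzero shift.

## IV. TOPOLOGICAL CONSTRAINTS ON THE MEDIUM

### A. Arbitrary period-$2^n$ orbits

We first assume nothing about the shapes of the orbits. By (4), one circuit of a component of $M_m$ multiplies $D^{(m)}_j$ by $(-1)^{q/d}$. This factor is $-1$ exactly when $2^m$ does not divide $q$. In that case $D^{(m)}_j$ has a zero on every curve going once around the component, and the separation property applies.

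**Result 1.** *In any period-$2^n$ medium, each level $m\le n$ for which $2^m$ does not divide $q$ has at least $\gcd(q,2^{m-1})$ exchange lines.*

For $q=\pm1$ this proves that the $n$ exchanges of Ref. [1] are necessary and that each extends from the core to the boundary.

### B. Orbits in cascade order

By a *corridor* we mean a simple arc crossing $M$ from the inner circle to the outer one. It may wind around the core, as does the region between successive turns of $\Omega$ in Ref. [1].

Fix a continuous choice of $\theta$ along a corridor $C$. Cutting $M$ along $C$ produces a rectangle with sides $C$ and $C+2\pi$.

Suppose that the orbits on $C$ are in cascade order. Then no $D^{(m)}_j$ vanishes on $C$, so its sign is constant there and may be taken to be $e_m(j)$. By (4) its sign on the opposite side is $e_m(j-q)$. These signs differ for $N_m(q)$ of the $L$ pairs.

Every closed curve going once around $M$ contains an arc that crosses the rectangle from side to side. For each of these $N_m(q)$ pairs, the arc contains a zero of $D^{(m)}_j$. The separation property then gives a component of zeros joining $r_0$ to $r_1$.

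The components so obtained lie on different sheets of $M_m$. They cannot join, because there are no zeros above $C$.

**Result 2.** *If the orbits of a period-$2^n$ medium are in cascade order along one corridor, there are at least $N_m(q)$ exchange lines at each level $m\le n$. A one-armed spiral thus has at least $\lfloor2^{n+1}/3\rfloor$ lines. For every $n$ and $q$ there is a continuous field that attains the bounds at all levels.*

To prove the last statement, extend a period-$2^n$ sequence in cascade order to a continuous function $x(\tau)$ of the same period. Set

$$\xi_\tau(r,\theta)=\Big(1-\frac{\theta}{2\pi}\Big)x(\tau)+\frac{\theta}{2\pi}\,x(\tau-q),\qquad 0\le\theta\le2\pi, \tag{10}$$

and extend by (2). Each $D^{(m)}_j$ is linear in $\theta$ on this interval. It has one zero if pair $j$ is reversed and none otherwise.

Some hypothesis on the orbits is needed. If (10) is applied with $q=1$ to $x_j=\sum_{m=1}^n 3^{-m}(-1)^{\lfloor j/2^{m-1}\rfloor}$, there is exactly one line per level.

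### C. Chaotic regime

The argument on the rectangle does not use periodicity. It applies to any difference $\xi_i-\xi_j$, whose values on $C+2\pi$ are those of $\xi_{i-q}-\xi_{j-q}$ on $C$.

**Result 3.** *Let the time dependence be arbitrary. If $\xi_i-\xi_j$ and $\xi_{i-q}-\xi_{j-q}$ are nonzero and of opposite sign along a corridor, then $\xi_i=\xi_j$ on a connected set joining the core to the boundary. In particular, suppose that the returns along the corridor are in cascade order to depth $m$. Then such a set, with $i=j+L$, exists for at least $N_m(q)$ of any $L$ consecutive values of $j$.*

The order need only hold for the finitely many returns involved, so slowly moving lines are allowed.

If the order is known at a single point only, the intermediate value theorem still gives the same number of exchanges on every contour that passes through that point and encircles the core once. A time series from one probe therefore bounds the number of exchanges around the whole contour.

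### D. Bands that do not touch

The corridor can be dispensed with if sibling bands pass around each other without meeting. Take a second observable $\eta$ and put $\zeta=\xi+i\eta$. In a three-variable medium $\zeta$ may be the coordinate in the Poincaré half-plane.

In a period-$2^n$ medium, let $W^{(m)}_\tau$ be the sum (3) formed from $\zeta$, so that $D^{(m)}=\operatorname{Re}W^{(m)}$. Suppose that $W^{(m)}$ vanishes for no $(r,\theta,\tau)$. It then has a continuous argument $\alpha$, and (4) gives

$$\alpha(r,\theta,\tau+L)=\alpha(r,\theta,\tau)+\pi\kappa_m,\qquad \alpha(r,\theta+2\pi,\tau)=\alpha(r,\theta,\tau-q)+2\pi h_m. \tag{11}$$

Here $\kappa_m$ is an odd integer and $h_m$ is an integer. By continuity both are constant throughout the medium. We call $\kappa_m$ the *twist*. It can be read from the orbit at any one point.

On a folded band of Rössler type, a sibling pair makes a half turn, always in the same sense, on each circuit that reverses its order. Full turns of the band as a whole add multiples of $2^m$ to the twist. In view of (9),

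$$\kappa_m\equiv\pm J_m\pmod{2^m}. \tag{12}$$

The ratios $J_m/2^m=\frac12,\frac14,\frac38,\frac5{16},\dots$ are the known relative rotation rates of the cascade [12]. We take (12) as the definition of *folded-band twist*.

By (11), one circuit of a component of $M_m$ changes $\alpha$ by $\pi k_m/d$, where

$$k_m=2^mh_m-q\kappa_m. \tag{13}$$

Suppose that $k_m\ne0$. On each component, $\alpha/\pi$ is then defined modulo $|k_m|/d$, and it takes every value on every curve going once around.

The zero set of $D^{(m)}$ on this component is the union of the $|k_m|/d$ disjoint closed sets on which $\alpha/\pi$ equals one of the half-integers. By the separation property each of them contains a line. There are $d$ components, so we obtain $|k_m|$ lines.

**Result 4.** *If $W^{(m)}$ never vanishes, there are at least $|k_m|$ exchange lines of level $m$, where $k_m\equiv-q\kappa_m\pmod{2^m}$. For a one-armed spiral with folded-band twist there are at least $J_m$. If these conditions hold at all levels, the total is at least $\lfloor2^{n+1}/3\rfloor$.*

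The second sentence follows from the first because $J_m\le2^{m-1}$.

The congruence is the only restriction on the integers $k_m$. To see this, note that for odd $\kappa_m$,

$$\zeta_\tau=\sum_{m=1}^n z_m(r,\theta)\,e^{2\pi i\kappa_m\tau/2^m}\quad\Longrightarrow\quad W^{(m)}_\tau=2z_m\,e^{2\pi i\kappa_m\tau/2^m}. \tag{14}$$

Each of the other terms contributes to (3) a sum over complete cycles of a root of unity different from 1, and so drops out. The choice $z_m=e^{ik_m\theta/2^m}$ satisfies (2) whenever the congruence holds. After multiplication by a generic constant it gives exactly $|k_m|$ lines at level $m$.

## V. A REACTION-DIFFUSION MEDIUM THAT ATTAINS THE BOUND

### A. Model

The examples given so far are prescribed fields. We now show that the minimal number of lines also occurs in a stable solution of a reaction-diffusion equation.

Put $\nu_m=J_m/2^m$. Then $\nu_0=0$, $\nu_1=\frac12$, and

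$$2\nu_m=\nu_{m-1}+\nu_{m-2}\le\tfrac34\qquad(m\ge2). \tag{15}$$

These resonances suggest the following system for complex fields $A,B_1,\dots,B_n$, with no-flux boundary conditions:

$$\begin{aligned}\partial_tA&=\nabla^2A+(1+i\omega-|A|^2)A,\\ \partial_tB_m&=\nabla^2B_m+i\nu_m\omega B_m+K(1-|B_m|^2)B_m+\gamma F_m\bar B_m.\end{aligned} \tag{16}$$

Here $F_1=A$, $F_2=B_1$, and $F_m=B_{m-1}B_{m-2}$ for $m\ge3$. The constants $\omega,K,\gamma$ are positive. The last term is the parametric forcing familiar from the theory of Ising and Bloch walls [13].

By (15), the substitution $A=ae^{i\omega t}$, $B_m=b_me^{i\nu_m\omega t}$ removes $\omega$ from the equations. From now on $F_m$ is formed from $a$ and the $b_m$.

The well-stirred system has the steady state $a=1$, $b_m=(1+\gamma F_m/K)^{1/2}$. Its linearization is triangular, with eigenvalues $0$, $-2$, $-2Kb_m^2$ and $-2\gamma F_m$. Since $J_n$ is odd, this state is a stable orbit of period $2^n\cdot2\pi/\omega$ in the original variables. It is reached through $n$ period doublings if $1-|B_m|^2$ is replaced by $\mu_m-|B_m|^2$ and the $\mu_m$ are raised to 1, one after another, from large negative values.

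**Result 5.** *Fix $n\ge1$ and $\omega,\gamma>0$. Let the medium be an annulus with $r_0\ge3$ or a disk with $r_1\ge2$. For all sufficiently large $K$, Eq. (16) has a solution*

$$A=f(r)e^{i(\theta+\omega t)},\qquad B_m=R_m\,e^{i(\psi_m+\nu_m\omega t)}, \tag{17}$$

*where $f>0$ for $r>0$, and $R_m,\psi_m$ are smooth, single-valued functions of position with*

$$R_m>0,\qquad \partial_\theta\psi_m<\nu_m. \tag{18}$$

*On the annulus this solution is stable, and every nearby solution converges exponentially to a rotated and time-shifted copy of it.*

Before giving the proof we count the lines, omitting a small central disk in the second geometry. Take $\phi=\theta+\omega t$ and $\zeta=\sum_m\epsilon_mB_m$, with any nonzero constants $\epsilon_m$. Equation (14) gives

$$W^{(m)}_\tau=2\epsilon_mR_m\exp i(2\pi\nu_m\tau+\psi_m-\nu_m\theta).$$

This never vanishes and has twist $J_m$, so Result 4 applies.

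By (18), the argument of $W^{(m)}$ decreases strictly with $\theta$. It falls by $2\pi L\nu_m=\pi J_m$ in one circuit of $M_m$. Hence *there are exactly $J_m$ lines of level $m$, each a smooth curve $\theta(r)$, and the bound $\lfloor2^{n+1}/3\rfloor$ is attained.*

Moreover, no $B_m$ vanishes anywhere. Hence *the minimal period is $2^n\cdot2\pi/\omega$ at every point*, including the points of the lines.

### B. Phases in the limit of large $K$

The first equation of (16) has a solution $a=f(r)e^{i\theta}$ with $0<f\le1$ for $r>0$ (cf. Ref. [14]). On the annulus, $(1-r_0^{-2})^{1/2}$ and $1$ are lower and upper solutions of the equation for $f$, so a solution lies between them [15]. On the disk, $f$ is obtained by minimizing the Ginzburg–Landau energy among fields of this form. The minimizer is nonzero because the lowest no-flux eigenvalue of $-\nabla^2$ on such fields, $(1.84\ldots/r_1)^2$, is less than 1.

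Write $b_m=R_me^{i\psi_m}$, $F_m=G_me^{i\beta_m}$ and $u_m=2\psi_m-\beta_m$. Thus $\beta_1=\theta$ and $\beta_m=\psi_{m-1}+\psi_{m-2}$ for $m\ge2$, with $\psi_0=0$. With the index omitted, the stationary equations are

$$\nabla^2R+K(1-R^2)R+R\left(\gamma G\cos u-|\nabla\psi|^2\right)=0, \tag{19}$$

$$\nabla^2\psi+2R^{-1}\nabla R\cdot\nabla\psi-\gamma G\sin u=0. \tag{20}$$

We first solve the limiting problem in which all $R_m=1$:

$$\nabla^2\psi_m=\gamma S_m,\qquad S_1=f\sin u_1,\qquad S_m=\sin u_m\quad(m\ge2). \tag{21}$$

Put $w_m=\nu_m-\partial_\theta\psi_m$ and $S_0=w_0=0$. We show by induction that there is a solution with $|S_m|\le2\nu_m$ and $w_m>0$ on the closed domain. The boundaries are circles, so each $w_m$ satisfies the no-flux condition.

For $m=1$, let $\psi_1$ minimize

$$\int\left(|\nabla\psi|^2+\gamma f\,[1-\cos(2\psi-\theta)]\right) \tag{22}$$

over $H^1$. A minimizer exists because the functional is unchanged by $\psi\to\psi+\pi$, so the mean of $\psi$ can be kept bounded. The minimizer is smooth and solves (21), and $|S_1|\le1=2\nu_1$.

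Minimality implies that $\mathcal L_1=-\nabla^2+2\gamma f\cos u_1$ is nonnegative. Differentiating (21) with respect to $\theta$ gives $\mathcal L_1w_1=0$. The mean of $w_1$ is $\frac12$, so $w_1$ is a ground state of $\mathcal L_1$. It is therefore strictly positive and spans the kernel.

For $m\ge2$, Eq. (21) is equivalent to

$$-\nabla^2u_m+2\gamma\sin u_m=\gamma(S_{m-1}+S_{m-2}). \tag{23}$$

By (15) and the induction hypothesis, the right side is at most $4\gamma\nu_m$ in modulus. The constants $\pm\arcsin2\nu_m$ are thus upper and lower solutions, and a solution lies between them [15]. It satisfies $|S_m|\le2\nu_m\le\frac34$ and $\cos u_m>0$.

Consequently $\mathcal L_m=-\nabla^2+2\gamma\cos u_m$ is positive definite. Differentiating (21) and using (15), we obtain

$$\mathcal L_mw_m=\gamma\cos u_m\,(w_{m-1}+w_{m-2})>0.$$

The maximum principle gives $w_m>0$, which completes the induction.

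The Appendix shows that these solutions persist for large finite $K$, with $R_m\to1$ uniformly and $\psi_m$ converging in $C^1$. This proves (18). Stability is also proved there.

### C. Width and robustness

No smallness of $\gamma$ was assumed, so the construction includes narrow defect regions. On a fixed annulus, test (22) with a function that equals $\theta/2$ outside a sector of angle $\gamma^{-1/2}$ and returns linearly to zero inside it. For $\gamma\ge1$ this gives

$$\tfrac12\|S_1\|_2^2\le\int f(1-\cos u_1)=O(\gamma^{-1/2}).$$

Multiplying (23) by $\sin u_m$ and integrating gives $2\|S_m\|_2\le\|S_{m-1}\|_2+\|S_{m-2}\|_2$. Thus, for large $K$, all $u_m$ lie within any fixed tolerance of zero (mod $2\pi$) outside a set of area $O(\gamma^{-1/2})$. There the phases are locked as in the well-stirred system.

Exact tuning of the frequencies is not essential either. For the solution $U$ on the annulus, the Appendix shows that the Floquet multiplier 1 is double and semisimple, with eigenfunctions $\partial_tU$ and $\partial_\theta U$. Consider the equation

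$$U(r,\theta,t+T)=U(r,\theta+\delta,t)$$

with $T$ and $\delta$ among the unknowns. Its derivatives with respect to $T$ and $\delta$ supply these two directions, so its linearization is surjective. By the implicit function theorem, the solution survives any small smooth change of the rate law as a modulated wave with small $\delta$. This allows a slow rotation of the pattern, such as that seen on disks in Ref. [1].

## VI. CONCLUSIONS

A spiral wave constrains a period-doubled medium more strongly than the balance of phase jumps indicates. For a one-armed spiral and orbits of the usual cascade, the minimal numbers of exchange lines for periods $2,4,8,16,32$ are $1,2,5,10,21$. The first two agree with the rule of one exchange per level, so the difference cannot be seen at periods 2 and 4. In a period-8 medium one should find at least three exchanges of the finest loops on a circuit of the core. This can be tested by forming the differences (3) from recorded time series.

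Topology forces sibling bands to coincide in each scalar observable, but it does not force them to coincide in phase space. The period-1 curves of Refs. [1,3] resemble Ising walls. The lines of Sec. V resemble Bloch walls [13], or the walls bounded by strings of field theory [16], and the full period is retained on them. Which kind occurs depends on the kinetics.

The lower bounds hold for any rate law under the stated hypotheses. The existence theorem concerns the particular system (16), which has $2n+2$ real variables, and stability has been proved only for a core pinned to a hole. Existence for three-variable kinetics such as the Willamowski–Rössler model, and stability with a free core, are not settled here.

## APPENDIX: FINITE $K$ AND STABILITY

### 1. Existence

We proceed level by level. At level $m$ the forcing $F_m$ is already known, and it converges uniformly as $K\to\infty$. Let $\psi^\infty$ be the solution of (21) at this level. Let $\psi$ range over the unit ball about $\psi^\infty$ in the space $X$ of $W^{2,4}$ functions with no flux. Note that $X\subset C^1$.

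With $R=1+\rho$, Eq. (19) becomes

$$\rho=(2K-\nabla^2)^{-1}\left[-K(3\rho^2+\rho^3)+(1+\rho)\left(\gamma G\cos u-|\nabla\psi|^2\right)\right]. \tag{A1}$$

If $v=(2K-\nabla^2)^{-1}s$, the maximum principle gives $\|v\|_\infty\le\|s\|_\infty/2K$, and hence $\|\nabla^2v\|_\infty\le2\|s\|_\infty$. The interpolation inequality $\|\nabla v\|_4^2\le C\|v\|_\infty\|v\|_{H^2}$ then yields

$$\|\nabla v\|_4\le CK^{-1/2}\|s\|_\infty. \tag{A2}$$

Let $C_0$ bound $\big|\gamma G\cos u-|\nabla\psi|^2\big|$ on the ball. For large $K$, the right side of (A1) maps the set $\|\rho\|_\infty\le C_0/K$ into itself with Lipschitz constant $O(1/K)$. It therefore has a fixed point $\rho_K(\psi)$, which depends smoothly on $\psi$.

Differentiating (A1) gives $\|\delta\rho\|_\infty\le CK^{-1}\|\delta\psi\|_X$. The bracket in (A1) and its derivative with respect to $\psi$ are thus bounded in $L^\infty$, uniformly in $K$. By (A2), both $\rho_K$ and its derivative are $O(K^{-1/2})$ in $W^{1,4}$.

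Insert $\rho_K$ in the left side of (20) and call the result $P_K(\psi)$. By these estimates, the maps $P_K$ from the ball into $L^4$ converge in $C^1$ to the map defining (21). The derivative of that map at $\psi^\infty$ is $-\mathcal L_m$.

For $m\ge2$ this operator is invertible. The inverse function theorem gives a zero of $P_K$ that tends to $\psi^\infty$ in $X$.

For $m=1$ we solve instead

$$P_K(\psi)=\lambda w_1,\qquad\int(\psi-\psi^\infty)\,w_1=0$$

for $(\psi,\lambda)$. The limiting linearization is invertible because $\mathcal L_1$ is self-adjoint and $w_1$ spans its kernel. It remains to show that $\lambda=0$.

The energy

$$\int\left(|\nabla b|^2+\tfrac K2(1-|b|^2)^2-\gamma\operatorname{Re}(a\bar b^2)\right)$$

is invariant under $b(r,\theta)\to e^{-i\delta/2}b(r,\theta+\delta)$. Differentiating with respect to $\delta$ and using (19), we find

$$0=\int R^2P_K(\psi)\left(\partial_\theta\psi-\tfrac12\right)=\lambda\int R^2w_1\left(\partial_\theta\psi-\tfrac12\right).$$

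The last integral tends to $-\int w_1^2\ne0$, so $\lambda=0$ for large $K$.

At each level the solution is smooth by elliptic regularity. Since $b_m$ converges uniformly, so does the next forcing, and the induction continues.

### 2. Stability

In the variables $a,b_m$ the linearization is block triangular. Its diagonal blocks are $-H_0,\dots,-H_n$, where each $H_m$ is self-adjoint with compact resolvent. The quadratic form of a block is

$$Q(v)=\int\left(|\nabla v|^2-K(1-R^2)|v|^2+2K[\operatorname{Re}(\bar bv)]^2-\gamma\operatorname{Re}(F\bar v^2)\right).$$

Put $v=b(x+iy)$ with $x,y$ real. Multiply the stationary equation for $b$ by $\bar b(x^2+y^2)$, integrate, and add the real part to $Q$. This gives

$$Q=\int R^2\left[|\nabla x|^2+|\nabla y|^2+2\nabla\psi\cdot(x\nabla y-y\nabla x)+2KR^2x^2+2\gamma G(y^2\cos u+xy\sin u)\right].$$

Equation (20) says that $\nabla\cdot(R^2\nabla\psi)=\gamma GR^2\sin u$. One integration by parts therefore yields

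$$Q=\int R^2\left[|\nabla x|^2+2KR^2x^2+|\nabla y|^2+2\gamma Gy^2\cos u+4x(\nabla\psi\cdot\nabla y+\gamma Gy\sin u)\right]. \tag{A3}$$

For the block $H_0$, which belongs to $a$, set $K=1$, $\gamma=0$, $R=f$ and $\psi=\theta$. The cross term is at most $\frac12|\nabla y|^2+8x^2/r_0^2$ in modulus. Also $2f^2-8/r_0^2\ge2-10/r_0^2>0$. Hence $H_0\ge0$, and its kernel is spanned by $ia$.

For $m\ge1$, the terms of (A3) that contain only $y$ equal $\langle y,\mathcal L_my\rangle+o(1)\|y\|_{H^1}^2$ as $K\to\infty$. The cross term is bounded by $K\|x\|_2^2+CK^{-1}\|y\|_{H^1}^2$.

For $m\ge2$ we have $\langle y,\mathcal L_my\rangle\ge c\|y\|_{H^1}^2$ with $c>0$. Thus $H_m$ is positive definite for large $K$.

For $m=1$ the same estimate holds on the subspace $\int yw_1=0$, which has codimension one. So $H_1$ has at most one nonpositive eigenvalue, counted with multiplicity. By rotational symmetry this eigenvalue is zero. Its eigenfunction is $\partial_\theta b_1-\frac i2b_1$, which is nonzero by (18).

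The full linearization therefore has the eigenvalue zero with algebraic multiplicity two, and all its other eigenvalues are negative. Time shifts and rotations generate a surface of steady states with tangent vectors $(ia,\,i\nu_mb_m)$ and $(ia,\,\partial_\theta b_m)$. These are independent by (18). They therefore span the kernel, and the eigenvalue zero is semisimple.

We now apply the principle of linearized stability for manifolds of equilibria of a parabolic equation [17]. It requires that the tangent space equal the kernel, that zero be semisimple, and that the remaining spectrum lie strictly in the left half-plane. It asserts that the equilibrium is then stable and that nearby solutions converge exponentially to points of the manifold. Applied in the space of continuous fields, it completes the proof of Result 5.

## REFERENCES

[1] A. Goryachev and R. Kapral, Phys. Rev. E **54**, 5469 (1996); arXiv:patt-sol/9609001.

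[2] M. Yoneyama, A. Fujii and S. Maeda, J. Am. Chem. Soc. **117**, 8188 (1995); J.-S. Park and K. J. Lee, Phys. Rev. Lett. **83**, 5393 (1999).

[3] A. Goryachev, H. Chaté and R. Kapral, Phys. Rev. Lett. **80**, 873 (1998).

[4] A. Goryachev, H. Chaté and R. Kapral, Phys. Rev. Lett. **83**, 1878 (1999).

[5] A. Goryachev, R. Kapral and H. Chaté, Int. J. Bifurcation Chaos **10**, 1537 (2000).

[6] B. Sandstede and A. Scheel, SIAM J. Appl. Dyn. Syst. **6**, 494 (2007); *Spiral waves: linear and nonlinear theory*, arXiv:2002.10352.

[7] S. Dodson and B. Sandstede, *Determining the source of period-doubling instabilities in spiral waves*, arXiv:1905.12604.

[8] G. T. Whyburn, *Topological Analysis* (Princeton University Press, Princeton, 1958), Chap. I.

[9] P. Collet and J.-P. Eckmann, *Iterated Maps on the Interval as Dynamical Systems* (Birkhäuser, Boston, 1980).

[10] J. San Martín, M. J. Moscoso and A. González Gómez, *The universal cardinal ordering of fixed points*, arXiv:0803.0849. For the connection with the Thue–Morse sequence see J.-P. Allouche and J. Shallit, in *Sequences and Their Applications* (Springer, London, 1999), p. 1.

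[11] K. Mahler, J. Math. and Phys. **6**, 158 (1927).

[12] H. G. Solari and R. Gilmore, Phys. Rev. A **37**, 3096 (1988); R. Gilmore, Rev. Mod. Phys. **70**, 1455 (1998).

[13] P. Coullet, J. Lega, B. Houchmanzadeh and J. Lajzerowicz, Phys. Rev. Lett. **65**, 1352 (1990).

[14] J. Paullet, B. Ermentrout and W. Troy, SIAM J. Appl. Math. **54**, 1386 (1994). Stable Ginzburg–Landau states on ring-shaped domains were obtained from a limit of stiff amplitude by S. Jimbo and Y. Morita, SIAM J. Math. Anal. **27**, 1360 (1996).

[15] D. H. Sattinger, Indiana Univ. Math. J. **21**, 979 (1972).

[16] T. W. B. Kibble, G. Lazarides and Q. Shafi, Phys. Rev. D **26**, 435 (1982).

[17] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin, 1981), Sec. 5.1; J. Prüss, G. Simonett and R. Zacher, J. Differential Equations **246**, 3902 (2009).
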